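\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eps}{\epsilon}

\begin{document}
\pagestyle{plain}
\title{Optimal Encoding of Point Sets for Approximate Nearest Neighbor Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many bits must be kept about $n$ points in a high dimensional Euclidean space in order to return a $(1+\eps)$-approximate nearest neighbor of a new query with probability $1-\delta$. We show that the answer is $\Theta(\eps^{-2}n\log(n/\delta))$, as long as the aspect ratio of the points is at most exponential in a power of $n$. The upper bound removes a factor of $\log(1/\eps)$ from the bound of Indyk and Wagner, and it is attained together with sublinear query time. The lower bound holds already for one query and a constant failure probability. The encoder stores short integer sketches of differences of random features along a tree, and gives fewer entries to smaller differences. The decoder sums linear functionals of these sketches.
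\end{abstract}

\maketitle

\section{Introduction}

Large collections of high dimensional vectors are usually searched in quantized form. Each vector is replaced by a short code, and a query is compared with the codes instead of the original data (see, e.g., \cite{JDS}). The length of the codes decides whether the collection fits in memory, so one would like to know how short they can be. In this paper we study this question for approximate nearest neighbor search, with no assumption on how the data are distributed. The goal is to describe a point set with as few bits as possible while still finding, for a query that the encoder has not seen, a point that is almost as close to it as the closest one.

\subsection{Overview and prior work}
Let $X=\{x_1,\dots,x_n\}\subset\R^d$ have all its pairwise distances in $[1,\Phi]$. An encoder maps $X$ to a bit string. A decoder receives this string and a query $y\in\R^d$, and must return the index of a point $\hat x\in X$ with
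\begin{equation}\label{eq:goal}
\|y-\hat x\|_2\le(1+\eps)\min_{x\in X}\|y-x\|_2 .
\end{equation}
Both may be randomized, and \eqref{eq:goal} may fail with probability $\delta$. The length of the string is the \emph{rate}.

To compare with earlier work, suppose that $d$, $\Phi$ and $1/\delta$ are polynomial in $n$. The Johnson--Lindenstrauss lemma \cite{JL} reduces the dimension to $O(\eps^{-2}\log n)$, and its discrete versions, such as \cite{KOR}, give the rate $O(\eps^{-2}n\log^2n)$. Indyk and Wagner \cite{IW18} improved this, for points on a polynomial grid, to
$$O\big(\eps^{-2}\,n\log n\,\log(1/\eps)\big).$$
They also showed that $\Omega(\eps^{-2}n\log n)$ bits are needed when $\delta$ is polynomially small. To our knowledge these are the best bounds to date. They leave two questions. Is the factor $\log(1/\eps)$ necessary? And can one do with far fewer bits if a single query only has to succeed with constant probability?

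The related problem of encoding the distances \emph{within} $X$ is understood. Alon and Klartag \cite{AK} found the optimal rate for additive error by randomized rounding. Indyk and Wagner \cite{IW22} combined this with a tree of relative positions to obtain the optimal rate $\Theta(\eps^{-2}n\log n+n\log\log\Phi)$ for relative error. That encoding locates the points of $X$ relative to one another, and it does not locate a new query relative to them. For queries the extra logarithm has a natural source. Two points at distance $\rho$ must be told apart by queries at every distance between $\rho$ and $\rho/\eps$, and this range contains $\log_2(1/\eps)$ dyadic scales.

We remove the logarithm with a construction that resembles Iwen and Saab's work on encoding Sigma-Delta bit-streams \cite{IS}. They use the difference operator and its inverse to arrange that the unknown part of a quantized signal is a small residual. They then keep only a few random, integer valued functionals of the stream, store them without loss, and decode linearly. The error of such a sketch is proportional to the residual and not to the signal, so a short sketch can be very accurate. Our sketches have the same property, with a tree in place of the time axis. Seen from distance $2^j\rho$, the difference between two points at distance $\rho$ is a residual of relative size $2^{-j}$. We give it a sketch that is shorter by a factor $2^{-j}$, and the lengths over all scales form a geometric series. Unlike \cite{IS}, we round after sketching and need no feedback loop.

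The other ingredients also have precedents. We use hierarchical nets (see, e.g., \cite{HM}), and relative positions as in \cite{IW18,IW22}. We use random Fourier features \cite{RR}, whose quantized versions appear in \cite{RL}, and unbiased rounding as in \cite{AK}. Giving fewer samples to smaller corrections is the principle of multilevel Monte Carlo \cite{Giles}. Our fast decoder probes many buckets of one table, following \cite{Pan}. Our lower bound uses strong data processing as in \cite{HLPS}; see \cite{PTW} for hypercontractivity in nearest neighbor lower bounds, and \cite{JW} for the dependence on $\delta$ in estimating one distance.

\subsection{Contributions}
Let $\mathcal R^*$ be the smallest possible rate. For $n\ge4$, $\eps\le1/16$ and $\delta\le1/3$ we show that
$$
\left.\begin{array}{l}
d\ge2\eps^{-2}\ln(n/\delta)\\[2pt]
2\le\Phi\le2^{n^{O(1)}}
\end{array}\right\}\implies
\mathcal R^*=\Theta\big(\eps^{-2}\,n\log(n/\delta)\big).
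$$
Thus both questions above have a negative answer. In more detail:
\begin{itemize}
\item[\bf 1.] We construct a scheme of rate $O(\eps^{-2}n\log(n/\delta)+n\log\log(4\Phi))$, valid in every dimension and for all $\eps\in(0,1]$.
\item[\bf 2.] We show that the same bit string can be searched by inspecting only about $\delta^{-1}n^{1-c\eps^2}$ points per scale, where $c>0$ is an absolute constant. For fixed $\eps$ and $\delta$ and polynomial $\Phi$, this gives sublinear query time with $O(1)$ machine words per point.
\item[\bf 3.] We show that every scheme has rate $\Omega(\eps^{-2}n\log(n/\delta))$, even when $\Phi=2$ and the encoder and decoder share unlimited randomness.
\end{itemize}
The precise statements are Theorems \ref{thm:space}, \ref{thm:time} and \ref{thm:lower}.

\subsection{Organization}
Section \ref{sec:prelim} fixes the model and collects facts on nets, random features, and noise on the discrete cube. Section \ref{sec:space} describes the encoder and the decoder and bounds the rate. Section \ref{sec:time} speeds up the decoder. Section \ref{sec:lower} proves the lower bound and ends with some related settings in which the same rate holds.

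\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\|\cdot\|$ for the Euclidean norm. Constants hidden in $O(\cdot)$ are absolute. Throughout, $n\ge2$, $\Phi\ge1$, $\eps\in(0,1]$ and $\delta\in(0,1/2]$. These parameters and $d$ are known to the encoder and to the decoder. A \emph{data set} is a list of $n$ points of $\R^d$ with pairwise distances in $[1,\Phi]$.

\begin{Def}\label{def:scheme}
An $(\eps,\delta)$-scheme consists of a random element $\omega$, an encoder $\mathcal E(X,\omega)$ whose values are bit strings, and a decoder $\Delta(\mathcal E(X,\omega),y,\omega)\in[n]$. For every data set $X$ and every $y\in\R^d$, the point whose index is returned must satisfy \eqref{eq:goal} with probability at least $1-\delta$. The rate of the scheme is the largest length of $\mathcal E(X,\omega)$.
\end{Def}

The shared randomness $\omega$ does not depend on the data and is not counted in the rate. Example \ref{ex:grid} removes it for points on a grid.

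\subsection{Nets and Differences}
Put $N_s=X$ for integers $s\le0$. For $s\ge1$, let $N_s$ be a maximal subset of $N_{s-1}$ whose points are at distance at least $2^s$ from each other, chosen by any deterministic rule. For $s\ge L:=\lfloor\log_2\Phi\rfloor+1$ the set $N_s$ is a single point, the \emph{root}. The \emph{level} $\ell(w)\in\{0,\dots,L-1\}$ of any other point $w$ is the largest $s$ with $w\in N_s$. The root has level $\infty$. By maximality, each $w$ other than the root has a \emph{parent} $p(w)\in N_{\ell(w)+1}$ with
\begin{equation}\label{eq:parent}
\|w-p(w)\|<2^{\ell(w)+1}.
\end{equation}
Let $\pi_s(x)$ be the first point of the chain $x,p(x),p(p(x)),\dots$ that lies in $N_s$, and let $P_s(x)$ be the set of points that precede it in the chain. The points of $P_s(x)$ have distinct levels, all between $\ell(x)$ and $s-1$. Hence
\begin{equation}\label{eq:anc}
\|x-\pi_s(x)\|<2^{s+1},\qquad\|\pi_{s+1}(x)-\pi_s(x)\|<2^{s+1}.
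\end{equation}
For a function $f$ on $X$, define the \emph{difference operator} by $(Df)(w)=f(w)-f(p(w))$. It is inverted by summing along the chain:
\begin{equation}\label{eq:integrate}
f(x)=f(\pi_s(x))+\sum_{w\in P_s(x)}(Df)(w).
\end{equation}

\subsection{Random Features and Rounding}
Let $g_1,\dots,g_m$ be independent standard Gaussian vectors in $\R^d$. At \emph{scale} $s\in\mathbb Z$, define $\psi_s(x)\in\mathbb C^m$ by
$$\psi_s(x)_l=\exp\big(\mathrm i\,2^{-s}\langle g_l,x\rangle\big),\qquad l\in[m].$$
For a fixed query $y$, the Gaussian characteristic function gives
\begin{equation}\label{eq:kernel}
\E\big[\psi_s(x)_l\,\overline{\psi_s(y)_l}\big]=\kappa_s(x):=\exp\Big(-\frac{\|x-y\|^2}{2\cdot4^s}\Big).
\end{equation}
For $a\in\mathbb C^k$ with $1\le k\le m$, we define the linear functional
$$\Lambda_s(a)=\frac1k\sum_{l=1}^k\operatorname{Re}\big(a_l\,\overline{\psi_s(y)_l}\big).$$

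The randomized quantizer $Q$ replaces a real number $t$ by $\lfloor t+\zeta\rfloor$, where $\zeta$ is uniform on $[0,1)$. It acts on the real and imaginary parts of a complex number, and on the entries of a vector, with a fresh $\zeta$ each time. For $t\in\mathbb C$ we have $\E\,Q(t)=t$ and $|Q(t)-t|\le\sqrt2$. If $|t|\le1$, then both parts of $Q(t)$ lie in $\{-1,0,1\}$.

We will need the following cases of the sub-Gaussian Hoeffding inequality and of Gaussian concentration (see \cite[Sections 2.6 and 5.2]{Ver}).

\begin{prop}\label{prop:conc}
There is an absolute constant $c_0>0$ with the following property. Let $\gamma_1,\dots,\gamma_k$ be independent standard normal variables, and let $Z_1,\dots,Z_k$ be independent and identically distributed with $|Z_l|\le2|\gamma_l|+\sqrt2$. Then, for all $t>0$,
$$\PP\Big[\Big|\frac1k\sum_{l=1}^kZ_l-\E Z_1\Big|>t\Big]\le2e^{-c_0kt^2}.$$
Moreover, $\PP\big[\sum_{l=1}^k|\gamma_l|>2k\big]\le e^{-k/2}$.
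\end{prop}

\subsection{Noise on the Discrete Cube}
Let $U$ be the uniform measure on $\{-1,1\}^d$, and let $\rho\in(0,1)$. The noise operator $T_\rho$ flips each coordinate independently with probability $(1-\rho)/2$. We write $\|f\|_q=(\E_U|f|^q)^{1/q}$ and $\|f\|_0=\exp(\E_U\ln|f|)$. The Kullback--Leibler divergence $\KL$ and the mutual information $I$ are taken with natural logarithms. The next theorem is due to Bonami \cite{Bon} and Borell \cite{Bor}; see also \cite{MORSS}.

\begin{thm}\label{thm:hyper}
Let $f:\{-1,1\}^d\to[0,\infty)$. Then $\|T_\rho f\|_q\le\|f\|_{1+\rho^2(q-1)}$ for $q\ge1$, and $\|T_\rho f\|_q\ge\|f\|_{1+\rho^2(q-1)}$ for $0\le q\le1$.
\end{thm}

\section{Optimal Rate via Sketched Differences}\label{sec:space}

In this section we build the scheme. Let $\eta=2^{-J}$ be the largest power of two that is at most $\eps/100$, and put
$$m=\big\lceil C_0\,\eta^{-2}\ln(n/\delta)\big\rceil,\qquad m_j=\lceil2^{-j}m\rceil\quad(1\le j\le J),$$
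where $C_0\ge1$ is a large absolute constant. A point is recorded at a scale only if it has a competitor at that scale. We define the \emph{active} and the \emph{crowded} points at scale $s$ by
\begin{align*}
A_s&=\{x\in N_{s-J}:\ \|x-x'\|\le2^{s+3}\text{ for some }x'\in N_{s-J}\setminus\{x\}\},\\
B_s&=\{x\in N_{s}:\ \|x-x'\|\le2^{s+3}\text{ for some }x'\in N_{s}\setminus\{x\}\}.
\end{align*}
Note that $B_s\subset A_s$, and that $A_s$ is empty for $s\le-4$. If $x\in A_s$ and $\ell(x)<s$, then $p(x)\in A_s$ by \eqref{eq:parent}. So for $x\in A_s$ the point $\pi_s(x)$ and all the points of $P_s(x)$ are active as well. Our first lemma shows that there are few active points in total, however many scales there are.

\begin{lem}\label{lem:count}
We have $\sum_s|A_s|\le2n(J+5)$ and $\sum_s|B_s|\le10n$. Moreover, if $A_s$ is not empty, then $\ell(w)-4\le s\le\ell(w)+J$ for some point $w$ other than the root.
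\end{lem}

\noindent\textit{Proof:} Let $W_s=\{w:s-J\le\ell(w)\le s+4\}$. A closed ball of radius $2^{s+3}$ contains at most one point of $N_{s+5}$. Suppose that $x\in A_s\setminus W_s$, so that $x\in N_{s+5}$. The point $x'$ in the definition of $A_s$ is then outside $N_{s+5}$, and hence lies in $W_s$. Each $x'$ arises in this way from at most one $x$. Thus $|A_s|\le2|W_s|$. Every point lies in at most $J+5$ of the sets $W_s$, which gives both claims about $A_s$. The same argument with $J=0$ applies to $B_s$.~~$\Box$\\

\noindent{\bf The encoder.} For every scale $s$ and every $x\in A_s$, the encoder writes a record with the index of $x$ and the following data.
\begin{enumerate}
\item[(a)] The \emph{plain sketch} $a_s(x)$. It consists of the first $m$ entries of $Q(\psi_s(x))$ if $x\in B_s$, and of the first $m_J$ entries otherwise.
\item[(b)] If $j:=s-\ell(x)$ is positive, in which case $j\le J$: the number $j$, a pointer to the record of $p(x)$ at scale $s$, and the \emph{difference sketch} $b_s(x)$. The latter consists of the first $m_j$ entries of $Q\big(2^j(D\psi_s)(x)\big)$.
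\end{enumerate}
The real and imaginary parts of the entries of $b_s(x)$ are integers. We write each of them as a sign bit followed by a unary code, in a slot of $12m_j$ bits for the whole sketch. If the slot overflows, it is filled arbitrarily. Finally, each scale has an array of pointers to its records.

\begin{lem}\label{lem:size}
The encoder always uses $O(nm+n\log\log(4\Phi))$ bits.
\end{lem}

\noindent\textit{Proof:} Since $m_J\le2\eta m$ and $(J+5)\eta\le1$, Lemma \ref{lem:count} shows that the plain sketches have at most $14nm$ entries in total. Each entry takes four bits. A point has at most one difference sketch for each $j\in[J]$, and $\sum_jm_j\le2m$. So the difference sketches take at most $24nm$ bits.

It remains to count the bookkeeping. By Lemma \ref{lem:count}, the scales with active points lie in a union of at most $n$ intervals of $J+5$ integers each. We store this union as at most $n$ runs of consecutive integers, using $O(n\log(L+J))$ bits, and we keep one pointer and one array length for each scale in it. There are $O(nJ)$ indices, lengths and pointers altogether, each of $O(\log(nm))$ bits. Since $m\ge4^J\ln(n/\delta)$, they take $O(nm)$ bits.~~$\Box$\\

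\noindent{\bf The decoder.} Given $y$ and $x\in A_s$, the decoder estimates $\kappa_s(x)$ by the sketched form of \eqref{eq:integrate},
\begin{equation}\label{eq:est}
\hat\kappa_s(x)=\Lambda_s\big(a_s(\pi_s(x))\big)+\sum_{w\in P_s(x)}2^{\ell(w)-s}\,\Lambda_s\big(b_s(w)\big).
\end{equation}
At each scale with $A_s\ne\emptyset$ it inspects a nonempty list $S_s\subset A_s$ and picks a maximizer $\hat x_s$ of $\hat\kappa_s$ on $S_s$. In this section $S_s=A_s$. The scale is \emph{accepted} if $\hat\kappa_s(\hat x_s)\ge1/2$. Scales without active points are not accepted. The decoder returns $\hat x_s$ for the smallest accepted scale, and it returns the root if there is none.

The first term of \eqref{eq:est} is only a rough estimate when $\pi_s(x)$ is not crowded. This will do no harm, because its error is then common to all the points that compete with $x$. For $z\in A_s\cap N_s$, let $e_s(z)=\Lambda_s(a_s(z))-\kappa_s(z)$ denote this error.

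\begin{lem}\label{lem:acc}
Fix $X$ and $y$. If $C_0$ is large enough, then with probability at least $1-\delta/2$ no slot overflows and the following hold at every scale $s$.
\begin{enumerate}
\item[(i)] $|e_s(z)|\le1/50$ for all $z\in A_s\cap N_s$, and $|e_s(z)|\le\eta$ for all $z\in B_s$.
\item[(ii)] $|\hat\kappa_s(x)-\kappa_s(x)-e_s(\pi_s(x))|\le\eta$ for all $x\in A_s$.
\end{enumerate}
\end{lem}

\noindent\textit{Proof:} Put $\lambda=\ln(n/\delta)>1$. By \eqref{eq:kernel}, $\Lambda_s(a_s(z))$ is an average of independent, identically distributed terms with mean $\kappa_s(z)$ and modulus at most $\sqrt2$. Proposition \ref{prop:conc} and Lemma \ref{lem:count} show that (i) fails with probability at most
\begin{equation}\label{eq:fail1}
4n(J+5)\exp\big(-c_0C_02^J\lambda/2500\big)+20n\exp(-c_0C_0\lambda).
\end{equation}

Next consider a difference sketch $b=b_s(w)$, with $j=s-\ell(w)$. The variables $\gamma_l=\langle g_l,w-p(w)\rangle/\|w-p(w)\|$ are independent and standard normal. By \eqref{eq:parent},
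$$2^j\,|(D\psi_s)(w)_l|\le2^{j-s}\|w-p(w)\|\,|\gamma_l|\le2|\gamma_l|,$$
so $|b_l|\le2|\gamma_l|+\sqrt2$. The code of $b_l$ has at most $\sqrt2|b_l|+4$ bits. Hence the slot does not overflow if $\sum_{l\le m_j}|\gamma_l|\le2m_j$. The terms of $\Lambda_s(b)$ have mean $2^j(D\kappa_s)(w)$. Applying Proposition \ref{prop:conc} with $t=\eta2^{3j/4}/6$, we find that
\begin{equation}\label{eq:incr}
\big|2^{-j}\Lambda_s(b)-(D\kappa_s)(w)\big|\le\eta\,2^{-j/4}/6
\end{equation}
except with probability $2\exp(-c_0C_02^{j/2}\lambda/36)$. Thus the probability that some slot overflows, or that \eqref{eq:incr} fails for some difference sketch, is at most
\begin{equation}\label{eq:fail2}
nJ\exp\big(-C_02^J\lambda/2\big)+2n\sum_{j\ge1}\exp\big(-c_0C_02^{j/2}\lambda/36\big).
\end{equation}
Since $ne^{-\lambda}=\delta$, the sum of \eqref{eq:fail1} and \eqref{eq:fail2} is at most $\delta/2$ once $C_0$ exceeds an absolute constant.

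To obtain (ii), subtract \eqref{eq:integrate}, applied to $f=\kappa_s$, from \eqref{eq:est}. The points of $P_s(x)$ have distinct values of $j$, and $\sum_{j\ge1}2^{-j/4}<6$, so \eqref{eq:incr} gives the claim.~~$\Box$\\

The last lemma is deterministic. We state it for general lists, since it will be used again in Section \ref{sec:time}.

\begin{lem}\label{lem:decode}
Suppose that the conclusions of Lemma \ref{lem:acc} hold, and that
\begin{equation}\label{eq:list}
\max_{x\in S_s}\kappa_s(x)\ge\max_{x\in A_s}\kappa_s(x)-\eta\qquad\text{whenever }A_s\ne\emptyset.
\end{equation}
Then the point returned by the decoder satisfies \eqref{eq:goal}.
\end{lem}

\noindent\textit{Proof:} As $\eta\le1/100$, we have $|\hat\kappa_s-\kappa_s|\le0.03$ on $A_s$. Let $x^*$ be a nearest neighbor of $y$, let $r=\|y-x^*\|$, and let $s^*$ be the least integer $s\ge-4$ with $r\le2^s$. Put $z_s=\pi_{s-J}(x^*)$. By \eqref{eq:anc}, $\|x^*-z_s\|<2\eta\,2^s$. Therefore
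\begin{equation}\label{eq:proxy}
\|y-z_s\|\le(1+4\eta)\,r\quad\text{for }s\le s^*,\qquad\|y-z_s\|\le1.02\cdot2^s\quad\text{for }s\ge s^*.
\end{equation}
For the first bound, note that $2^{s^*}<2r$ if $s^*>-4$, while $z_s=x^*$ for $s\le-4$.

\emph{Accepted scales.} We claim that if $s$ is accepted, then
\begin{equation}\label{eq:accepted}
\|y-\hat x_s\|\le\tfrac54\,2^s\qquad\text{and}\qquad\|y-\hat x_s\|^2\le\|y-z_s\|^2+22\,\eta\,4^s .
\end{equation}
Let $x'$ maximize $\kappa_s$ on $S_s$. Then $\kappa_s(x')\ge\kappa_s(\hat x_s)\ge0.47$, so both $x'$ and $\hat x_s$ are within $\frac54 2^s$ of $y$. This proves the first bound. By \eqref{eq:anc} it also gives $\|\pi_s(x')-\pi_s(\hat x_s)\|\le2^{s+3}$. So these two ancestors are either equal or both crowded, and in both cases their errors $e_s$ differ by at most $2\eta$. From $\hat\kappa_s(\hat x_s)\ge\hat\kappa_s(x')$, Lemma \ref{lem:acc}(ii) and \eqref{eq:list}, we get
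$$\kappa_s(\hat x_s)\ge\kappa_s(x')-4\eta\ge\max_{x\in A_s}\kappa_s(x)-5\eta .$$
Since $r\le\|y-\hat x_s\|$, we have $\|z_s-\hat x_s\|\le(\frac52+2\eta)2^s\le2^{s+3}$. Both points lie in $N_{s-J}$ and $\hat x_s$ is active, so $z_s$ is active too. It follows that $\kappa_s(z_s)/\kappa_s(\hat x_s)\le1+5\eta/0.47\le e^{11\eta}$. Taking logarithms gives the second bound in \eqref{eq:accepted}.

\emph{Rejected scales.} We claim that if $s\ge s^*$ is not accepted, then
\begin{equation}\label{eq:rejected}
z_s\notin A_s\qquad\text{and}\qquad z_{s+1}=z_s .
\end{equation}
Indeed, \eqref{eq:proxy} gives $\kappa_s(z_s)\ge0.59$. If $z_s$ were active, then by \eqref{eq:list} some point of $S_s$ would have $\hat\kappa_s\ge0.59-\eta-0.03>1/2$, and $s$ would be accepted. So $z_s$ is the only point of $N_{s-J}$ within distance $2^{s+3}$ of itself. By \eqref{eq:anc}, $z_{s+1}$ is such a point.

\emph{Conclusion.} If no scale is accepted, then $z_{s^*}=z_s$ for all $s\ge s^*$ by \eqref{eq:rejected}. Hence $z_{s^*}$ is the root, and \eqref{eq:goal} follows from \eqref{eq:proxy}. Otherwise let $s$ be the smallest accepted scale. Note that $s\ge-3$.

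If $s\le s^*$, then $s^*>-4$ and $2^s<2r$. Now \eqref{eq:proxy} and \eqref{eq:accepted} give
$$\|y-\hat x_s\|^2\le\big((1+4\eta)^2+88\eta\big)r^2\le(1+\eps)\,r^2 .$$
If $s>s^*$, then \eqref{eq:rejected} shows that $z_{s-1}=z_{s^*}$ and that this point is not active at scale $s-1$. The point $\hat x_s$ lies in $N_{s-1-J}$, and
$$\|\hat x_s-z_{s-1}\|\le\tfrac54\,2^s+1.02\cdot2^{s-1}\le2^{(s-1)+3}.$$
Hence $\hat x_s=z_{s-1}=z_{s^*}$, and \eqref{eq:goal} again follows from \eqref{eq:proxy}.~~$\Box$\\

We can now state the main result of this section.

\begin{thm}\label{thm:space}
For all $n\ge2$, $d\ge1$, $\Phi\ge1$, $\eps\in(0,1]$ and $\delta\in(0,1/2]$, there is an $(\eps,\delta)$-scheme of rate
$$\mathcal R=O\big(\eps^{-2}\,n\log(n/\delta)+n\log\log(4\Phi)\big).$$
\end{thm}

\noindent\textit{Proof:} Let $\omega$ consist of $g_1,\dots,g_m$ and the variables used by $Q$, and take $S_s=A_s$. Lemma \ref{lem:size} bounds the rate, since $\eta>\eps/200$. Condition \eqref{eq:list} is trivial, so Lemmas \ref{lem:acc} and \ref{lem:decode} show that the failure probability is at most $\delta/2$.~~$\Box$

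\begin{rem}
Suppose that $\log\Phi\le n^{O(1)}$, so that the second term of the rate is absorbed by the first. Call $\eps$ the distortion $\mathcal D$. For rates above a constant multiple of $n\log(n/\delta)$, Theorem \ref{thm:space} gives the rate-distortion relation
$$\mathcal D(\mathcal R)=O\Big(\sqrt{n\log(n/\delta)/\mathcal R}\,\Big).$$
Full length difference sketches would cost $Jm$ bits per point, which is the order of the bound in \cite{IW18}. The saving comes from \eqref{eq:incr}, where a sketch that is $2^j$ times shorter still has a smaller error.
\end{rem}

\section{Sublinear Query Time via Short Lists}\label{sec:time}

In this section we replace $A_s$ by a short list that can be found without scanning $A_s$. We count arithmetic operations on real numbers, complex exponentials, and accesses to $O(\log(nm))$ consecutive bits of the encoding, all at unit cost. The vectors $g_l$ are available in read-only memory.

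Let $k=\lfloor\log_9\sqrt n\rfloor\le m_J$. The \emph{key} of $x\in A_s$ consists of the first $k$ entries of $a_s(x)$. There are at most $9^k\le\sqrt n$ possible keys. The encoder sorts the array of each scale by key, which does not change its size. The \emph{score} of $x$ is
$$\sigma_s(x)=\sum_{l=1}^k\operatorname{Re}\big(a_s(x)_l\,\overline{\psi_s(y)_l}\big),$$
and it depends on $x$ only through the key. We let $S_s$ consist of the $\min\{T,|A_s|\}$ points of $A_s$ with the highest scores, with ties broken arbitrarily, where
$$T=\big\lceil8\,\delta^{-1}(J+5)\,n^{1-\eta^2/71}\big\rceil .$$

\begin{lem}\label{lem:short}
For fixed $X$ and $y$, these lists satisfy \eqref{eq:list} with probability at least $1-\delta/2$.
\end{lem}

\noindent\textit{Proof:} For each nonempty $A_s$, fix a maximizer $x_s^\circ$ of $\kappa_s$ on $A_s$. Call $x\in A_s$ \emph{bad} if $\kappa_s(x)<\kappa_s(x_s^\circ)-\eta$. Neither notion depends on $\omega$. For bad $x$, the difference $\sigma_s(x^\circ_s)-\sigma_s(x)$ is a sum of $k$ independent terms in $[-2\sqrt2,2\sqrt2]$, each with mean greater than $\eta$. By Hoeffding's inequality,
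$$\PP\big[\sigma_s(x)\ge\sigma_s(x_s^\circ)\big]\le e^{-k\eta^2/16}\le2n^{-\eta^2/71}.$$
By Lemma \ref{lem:count}, the expected number of pairs $(s,x)$ with $x$ bad and $\sigma_s(x)\ge\sigma_s(x_s^\circ)$ is at most $\delta T/2$. So with probability at least $1-\delta/2$ there are fewer than $T$ such pairs. In that case, either $S_s$ contains $x_s^\circ$, or it consists of $T$ points that score at least as high as $x_s^\circ$, and these cannot all be bad.~~$\Box$

\begin{thm}\label{thm:time}
There is an absolute constant $c>0$ such that the rate of Theorem \ref{thm:space} is attained by an $(\eps,\delta)$-scheme whose decoder runs in time
$$O\Big(\eps^{-2}\log(n/\delta)\,\big(d+\delta^{-1}\,n^{1-c\eps^2}\log^2(2\Phi/\eps)\big)\Big).$$
\end{thm}

\noindent\textit{Proof:} Correctness follows from Lemmas \ref{lem:acc}, \ref{lem:decode} and \ref{lem:short}. The decoder first computes the numbers $\langle g_l,y\rangle$ in time $O(md)$. It then visits at most $L+J+4$ scales. At each of them it computes $\psi_s(y)$, sorts all possible keys by score, and looks them up in this order by binary search until $T$ records have been collected or the keys run out. This takes time $O(m+\sqrt n\log^2n+T)$. One evaluation of \eqref{eq:est} takes time $O(m+\sum_jm_j)=O(m)$. The total is $O(md+(L+J)Tm)$, and $\eta>\eps/200$ gives the stated form.~~$\Box$

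\begin{rem}
For fixed $\eps$ and $\delta$ and polynomial $\Phi$, the encoding has $O(n\log n)$ bits and a query takes time $O(d\log n+n^{1-c\eps^2}\log^3n)$. We have not tried to optimize $c$. The near-linear space structures of \cite{Kap,ALRW} have much better exponents, but they store the points or their projections, which takes more than a constant number of words per point.
\end{rem}

\section{A Matching Lower Bound via Hypercontractivity}\label{sec:lower}

We now show that the first term in Theorem \ref{thm:space} cannot be improved. The hard query is a weakly correlated copy of a random data point. The following lemma says that such a copy can exploit only a fraction of about $\rho^2$ of the information stored on that point. Its first inequality goes back to Ahlswede and G\'acs \cite{AG}, and both are direct consequences of Theorem \ref{thm:hyper}.

\begin{lem}\label{lem:sdpi}
For every probability measure $\mu$ on $\{-1,1\}^d$,
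$$\KL(T_\rho\mu\,\|\,U)\le\rho^2\KL(\mu\,\|\,U)\qquad\text{and}\qquad\KL(U\,\|\,T_\rho\mu)\le\frac{\rho^2}{1-\rho^2}\KL(\mu\,\|\,U).$$
\end{lem}

\noindent\textit{Proof:} Let $f=d\mu/dU$, so that $T_\rho f$ is the density of $T_\rho\mu$. The derivative of $\ln\|f\|_q$ at $q=1$ equals $\KL(\mu\|U)$, and likewise for $T_\rho f$. The two sides of the first inequality in Theorem \ref{thm:hyper} agree at $q=1$, so differentiating there gives the first claim. For the second, take $q=0$ and use Jensen's inequality:
$$\E_U\ln T_\rho f\ge\ln\|f\|_{1-\rho^2}=\frac{\ln\E_\mu f^{-\rho^2}}{1-\rho^2}\ge-\frac{\rho^2}{1-\rho^2}\,\E_\mu\ln f .$$
The left side equals $-\KL(U\|T_\rho\mu)$, and $\E_\mu\ln f=\KL(\mu\|U)$.~~$\Box$

\begin{thm}\label{thm:lower}
Let $n\ge4$, $\eps\le1/16$, $\delta\le1/3$, $\Phi\ge2$ and $d\ge2\eps^{-2}\ln(n/\delta)$. Then every $(\eps,\delta)$-scheme has rate
$$\mathcal R\ge\frac{n\log_2(n/\delta)}{1792\,\eps^2}-1 .$$
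\end{thm}

\noindent\textit{Proof:} Put $\rho=8\eps\le1/2$. Let $\xi_1,\dots,\xi_n$ be independent with law $U$, and let $V$ be uniform on $[n]$. Let $\upsilon$ be obtained from $\xi_V$ by flipping each coordinate independently with probability $(1-\rho)/2$. All of these choices are independent of $\omega$. We use the points $x_i=\xi_i/\sqrt d$ and the query $y=\upsilon/\sqrt d$. Let $M$ be the output of the encoder, or the empty string if the $x_i$ do not form a data set.

The inner product $\langle y,x_V\rangle$ has mean $\rho$. The products $\langle y,x_i\rangle$ for $i\neq V$, and $\langle x_i,x_{i'}\rangle$ for $i\ne i'$, have mean zero. By Hoeffding's inequality, all of them are within $\rho/4$ of their means except with probability $2n^2e^{-\rho^2d/32}\le\delta/2$. When they are, the pairwise distances of the $x_i$ lie in $[1,2]$, and for every $i\ne V$,
$$\frac{\|y-x_i\|^2}{\|y-x_V\|^2}\ge\frac{1-\rho/4}{1-3\rho/4}\ge1+\frac\rho2>(1+\eps)^2 .$$
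Then $V$ is the only correct answer. So the decoder returns $V$ with some probability $\alpha\ge1-3\delta/2\ge1/2$.

Let $\mathsf P$ be the law of $(V,\omega,M,\upsilon)$. Let $\mathsf Q$ be the law obtained by replacing $\upsilon$ with an independent sample from $U$. Under $\mathsf Q$ the index $V$ is independent of the decoder's input, so the decoder returns $V$ with probability $\beta=1/n$. The data processing inequality, applied in both directions, gives
\begin{equation}\label{eq:test}
\KL(\mathsf P\|\mathsf Q)+\KL(\mathsf Q\|\mathsf P)\ge(\alpha-\beta)\ln\frac{\alpha(1-\beta)}{\beta(1-\alpha)}\ge\frac14\ln\frac{n-1}{3\delta}\ge\frac1{12}\ln\frac n\delta ,
\end{equation}
where the last step uses $n\ge4$ and $n/\delta\ge12$.

On the other hand, let $\mu$ be the conditional law of $\xi_V$ given $(V,\omega,M)$. The triple $(V,\omega,M)$ has the same law under $\mathsf P$ and $\mathsf Q$. Given this triple, $\upsilon$ has law $T_\rho\mu$ under $\mathsf P$ and law $U$ under $\mathsf Q$. Lemma \ref{lem:sdpi} and $\rho\le1/2$ show that the left side of \eqref{eq:test} is at most $\frac73\rho^2\,\E\KL(\mu\|U)$. The $\xi_i$ are independent and $M$ takes fewer than $2^{\mathcal R+1}$ values, so
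$$\E\KL(\mu\|U)=\frac1n\sum_{i=1}^nI(\xi_i;M\mid\omega)\le\frac1n\,I(\xi_1,\dots,\xi_n;M\mid\omega)\le\frac{(\mathcal R+1)\ln2}n .$$
Combining these bounds gives $\mathcal R+1\ge n\log_2(n/\delta)/(28\rho^2)$, and $28\rho^2=1792\,\eps^2$.~~$\Box$

\begin{rem}
Theorems \ref{thm:space} and \ref{thm:lower} determine the optimal rate up to a constant factor whenever $d\ge2\eps^{-2}\ln(n/\delta)$ and $\log\log\Phi=O(\eps^{-2}\log(n/\delta))$. We do not determine it in smaller dimensions, nor do we show that the term $n\log\log\Phi$ is needed for larger aspect ratios.
\end{rem}

\subsection{Examples}
We close with three settings to which the results transfer directly.

\begin{ex}{\bf Many queries.}
To answer $q$ queries chosen independently of $\omega$, all correctly with probability $1-\delta$, apply Theorem \ref{thm:space} with $\delta/q$ in place of $\delta$. Together with Theorem \ref{thm:lower}, this shows that answering polynomially many queries with high probability takes the same number of bits, up to a constant factor, as answering one query with probability $2/3$.
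\end{ex}

\begin{ex}\label{ex:grid}{\bf Grids, without shared randomness.}
Suppose that the data and the query lie in $\{-K,\dots,K\}^d$, as in \cite{IW18}. Then we may take $\Phi=2K\sqrt d$, and there are at most $H=(2K+1)^{d(n+1)}$ instances $(X,y)$. Following Newman \cite{New}, draw $t=\lceil4\delta^{-1}\ln H\rceil$ independent values of $\omega$. For a fixed instance, the Chernoff bound shows that more than $2\delta t$ of them fail with probability at most $e^{-\delta t/3}<1/H$. So there is one list of $t$ values of which at most a fraction $2\delta$ fails on any instance. The encoder picks a value from this list at random and writes down its index, at a cost of $O(\log(nd/\delta)+\log\log(4K))$ bits. For $d$, $K$ and $1/\delta$ polynomial in $n$, the total is $O(\eps^{-2}n\log n)$ bits with nothing random shared. This step is not constructive.
\end{ex}

\begin{ex}{\bf Hamming and $\ell_p$ distances.}
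Let $1\le p\le2$. By a theorem of Schoenberg \cite{Sch}, there is a map $F$ from $\R^d$ to a Hilbert space with $\|F(x)-F(x')\|^2=\|x-x'\|_p^p$. Replace the functions $\langle g_l,\cdot\rangle$ by independent centered Gaussian processes with covariance $\langle F(x),F(x')\rangle$. The proof of Theorem \ref{thm:space} is unchanged, and running it with accuracy $\eps/3$ gives the same rate for the $\ell_p$ distance. On the cube, $\|x-x'\|_p^p$ is proportional to $\|x-x'\|^2$, so Theorem \ref{thm:lower} holds for $\ell_p$ as well. In particular, the same optimal rate holds for the $\ell_1$ and Hamming distances.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AG} R.~Ahlswede and P.~G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. {\em Ann. Probab.}, 4, 1976.

\bibitem{AK} N.~Alon and B.~Klartag. Optimal compression of approximate inner products and dimension reduction. In {\em FOCS}, 2017. arXiv:1610.00239.

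\bibitem{ALRW} A.~Andoni, T.~Laarhoven, I.~Razenshteyn, and E.~Waingarten. Optimal hashing-based time-space trade-offs for approximate near neighbors. In {\em SODA}, 2017.

\bibitem{Bon} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. {\em Ann. Inst. Fourier}, 20, 1970.

\bibitem{Bor} C.~Borell. Positivity improving operators and hypercontractivity. {\em Math. Z.}, 180, 1982.

\bibitem{Giles} M.~B. Giles. Multilevel Monte Carlo path simulation. {\em Oper. Res.}, 56, 2008.

\bibitem{HLPS} U.~Hadar, J.~Liu, Y.~Polyanskiy, and O.~Shayevitz. Communication complexity of estimating correlations. In {\em STOC}, 2019.

\bibitem{HM} S.~Har-Peled and M.~Mendel. Fast construction of nets in low-dimensional metrics and their applications. {\em SIAM J. Comput.}, 35, 2006.

\bibitem{IW18} P.~Indyk and T.~Wagner. Approximate nearest neighbors in limited space. In {\em COLT}, 2018.

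\bibitem{IW22} P.~Indyk and T.~Wagner. Optimal (Euclidean) metric compression. {\em SIAM J. Comput.}, 51, 2022. arXiv:2110.03152.

\bibitem{IS} M.~Iwen and R.~Saab. Near-optimal encoding for Sigma-Delta quantization of finite frame expansions. {\em J. Fourier Anal. Appl.}, 19, 2013. arXiv:1307.2136.

\bibitem{JW} T.~S. Jayram and D.~P. Woodruff. Optimal bounds for Johnson--Lindenstrauss transforms and streaming problems with subconstant error. {\em ACM Trans. Algorithms}, 9, 2013.

\bibitem{JDS} H.~J\'egou, M.~Douze, and C.~Schmid. Product quantization for nearest neighbor search. {\em IEEE Trans. Pattern Anal. Mach. Intell.}, 33, 2011.

\bibitem{JL} W.~B. Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. {\em Contemp. Math.}, 26, 1984.

\bibitem{Kap} M.~Kapralov. Smooth tradeoffs between insert and query complexity in nearest neighbor search. In {\em PODS}, 2015.

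\bibitem{KOR} E.~Kushilevitz, R.~Ostrovsky, and Y.~Rabani. Efficient search for approximate nearest neighbor in high dimensional spaces. {\em SIAM J. Comput.}, 30, 2000.

\bibitem{MORSS} E.~Mossel, R.~O'Donnell, O.~Regev, J.~E. Steif, and B.~Sudakov. Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. {\em Israel J. Math.}, 154, 2006.

\bibitem{New} I.~Newman. Private vs. common random bits in communication complexity. {\em Inform. Process. Lett.}, 39, 1991.

\bibitem{Pan} R.~Panigrahy. Entropy based nearest neighbor search in high dimensions. In {\em SODA}, 2006.

\bibitem{PTW} R.~Panigrahy, K.~Talwar, and U.~Wieder. Lower bounds on near neighbor search via metric expansion. In {\em FOCS}, 2010.

\bibitem{RL} M.~Raginsky and S.~Lazebnik. Locality-sensitive binary codes from shift-invariant kernels. In {\em NIPS}, 2009.

\bibitem{RR} A.~Rahimi and B.~Recht. Random features for large-scale kernel machines. In {\em NIPS}, 2007.

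\bibitem{Sch} I.~J. Schoenberg. Metric spaces and positive definite functions. {\em Trans. Amer. Math. Soc.}, 44, 1938.

\bibitem{Ver} R.~Vershynin. {\em High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
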